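\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
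\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\title{Stickelberger series and Selmer ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a semisimple overconvergent $F$-isocrystal of weight $-1$ over a global function field, for instance the one
attached to an abelian variety. Its Stickelberger series along a Carlitz cyclotomic $\Z_p^{\N}$-extension continues to a
$p$-adic meromorphic function on every $\Z_p^d$-layer. We prove that, for large $d$, the order of vanishing of this function
at the central point equals the dimension of the Selmer group of $M$. This is the rank part of the $p$-adic Bloch--Kato
conjecture for this choice of $p$-adic $L$-function. It holds in every rank and needs no ordinarity, only good reduction at
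the zeros and poles of the function which defines the extension. We also show that the series determines the Jordan blocks
of Frobenius at the central eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global function field $K$ with constant field $\F_q$, $q=p^a$, and a separating element $T\in K$. Choose a basis of
$\F_q$ over $\F_p$. List the monomials $bT^i$, with $b$ in this basis and $i\geq 1$ prime to $p$, as $m_1,m_2,\dots$ in order of
nondecreasing degree. By Artin--Schreier--Witt theory, each Teichm\"uller lift $[m_\nu]$ defines a $\Z_p$-extension of
$\F_q(T)$. Together these generate the pro-$p$ part of the Carlitz cyclotomic extension for the prime $1/T$, which has group
$\Z_p^{\N}$ (see \cite{KW}). Its compositum with $K$ is a $\Z_p^{\N}$-extension ramified only at the poles of $T$. If $v$ is a
place of $K$ at which $T$ is a unit, with residue field $\F_v$, its Frobenius has coordinates
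\[ \gamma_\nu(v)=\Tr_{W(\F_v)/\Z_p}[m_\nu(v)] . \]
Let $\AH$ be the Artin--Hasse exponential. The characters of the quotient $\Z_p^d$ correspond to the points
$\pi=(\pi_1,\dots,\pi_d)$ of the open unit polydisc, through
$\chi_\pi(v)=\prod_{\nu\leq d}\AH(\pi_\nu)^{\gamma_\nu(v)}$.

Let $M$ be an overconvergent $F$-isocrystal on a dense open subset $U$ of the curve of $K$, with $T$ invertible on $U$. Its
coefficient field is a finite extension $E$ of $W(\F_q)[1/p]$, and we use the $E$-linear $q$-power Frobenius. We fix
$\iota:\overline{\Q}_p\simeq\mathbb C$ and say that a number $\alpha$ has weight $w$ if $|\iota\alpha|=q^{w/2}$. We take $M$
pure of weight $-1$, so the eigenvalues of $\Frob_v$ on $M_v$ have weight $-\deg v$. The \emph{Selmer group} of $M$ is
\[ \Sel(M):=\Ker\bigl\{1-\ph: H^1_c(U,M)\longrightarrow H^1_c(U,M)\bigr\} , \]
where $\ph$ is the Frobenius on rigid cohomology with compact support. It does not change when $U$ shrinks. If $M$ comes from
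an abelian variety, its dimension is the corank of the usual $p^\infty$-Selmer group \cite{KT}.

The \emph{Stickelberger series} of $M$ on the $d$-th layer is
\begin{equation}\label{Euler}
L_d(M;\pi,t):=\prod_{v\in U}\det\bigl(1-\chi_\pi(v)\,t^{\deg v}\Frob_v\mid M_v\bigr)^{-1} .
\end{equation}
When $\chi_\pi$ has finite order, this is the classical $L$-function of $M\otimes\chi_\pi$ on $U$, with central point $t=1$.
These specializations determine the series. Dwork's method continues it to a $p$-adic meromorphic function of $(\pi,t)$, for
$|\pi_\nu|<1$ and all $t$. With constant coefficients such functions were introduced by Liu and Wan \cite{LW}, and the slopes
of their zeros are studied in \cite{DWX,RWXY}.

The conjecture of Bloch and Kato \cite{BK} predicts that an $L$-function vanishes to an order equal to the dimension of a
Selmer group. For the classical $L$-function $L_d(M;0,t)$ this amounts to the semisimplicity of $\ph$ at the eigenvalue $1$.
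The $p$-adic conjectures of Mazur--Tate--Teitelbaum \cite{MTT} and Perrin-Riou \cite{PR} make the same prediction when the
variable is a character of a ramified tower. Over number fields the usual route to them needs a main conjecture and the
non-degeneracy of a $p$-adic height pairing \cite{Sch}, and the latter is open.

Over function fields the following is known. Tan \cite{Tan95} proved lower bounds of Mazur--Tate type for the order of
vanishing of the theta elements of elliptic curves. Kisilevsky \cite{Ki} proved the analogue of Leopoldt's conjecture, and
Papanikolas \cite{Pap} obtained non-degeneracy results for canonical heights on certain elliptic curves. Main conjectures in
ramified $\Z_p^d$-extensions have been proved for constant ordinary abelian varieties \cite{LLTT} and, under a hypothesis on
$\mu$-invariants, for ordinary semistable elliptic curves \cite{Tan26,TTT}. We are not aware of a published result giving the
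exact order of vanishing at the central point in arbitrary rank. We prove such a result for the series \eqref{Euler}.

Put $u=t-1$. For $k\geq1$, let $\ord_k$ be the valuation on $E[[\pi,u]]$ which gives degree $1$ to $u$ and degree $k$ to each
$\pi_\nu$. We say that $M$ has \emph{good reduction} at a place if it extends across it as an overconvergent $F$-isocrystal.

\begin{thm}\label{Main}
Let $M$ be semisimple and pure of weight $-1$, with good reduction at the zeros and poles of $T$. Then $L_d(M;\pi,t)$ is
holomorphic at $(0,1)$ for every $d$. There is a $d_0$ such that, for all $d\geq d_0$:
\begin{itemize}
\item[{\bf 1.}] $\ord_{\pi=0}L_d(M;\pi,1)=\dim_E\Sel(M)$;
\item[{\bf 2.}] $\ord_k L_d(M;\pi,1+u)=\dim_E\Ker\bigl((1-\ph)^k\mid H^1_c(U,M)\bigr)$ for every $k\geq 1$.
\end{itemize}
\end{thm}

There is no condition on the slopes of $M$, or on its ramification at the other places. Given $M$ and a place of good
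reduction, Riemann--Roch provides a suitable $T$ with its only pole there. By Abe's correspondence \cite{Abe} and a constant
twist, the theorem applies at every zero of the $L$-function of a cuspidal automorphic representation of $\mathrm{GL}_n$ over
$K$. Part {\bf 2} gives the sizes of all the Jordan blocks of $\ph$ at $1$.

In Section \ref{SecGeneral} we take an arbitrary overconvergent family of characters. We show that the germ of its
$L$-function generates the characteristic ideal of a module presented by a square matrix of size $\dim\Sel(M)$, and we compute
the linear part of this matrix. That linear part plays the role of the height pairing. In Section \ref{SecCarlitz} we turn to
the $\Z_p^{\N}$-extension, which we treat through its $\Z_p^d$-layers for large $d$, as is done for characteristic ideals of
Selmer groups in \cite{BBL}. The main point is Theorem \ref{Surj}: for an absolutely irreducible isocrystal over $\F_q(T)$,
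\emph{every} matrix occurs as the height pairing in some direction. We deduce Theorem \ref{Main}, a formula for the leading
term (Corollary \ref{Leading}) and the analogue of part {\bf 1} along single $\Z_p$-extensions (Corollary \ref{OneVar}). We end
with the application to abelian varieties (Theorem \ref{AV}).

The scope of the result is as follows. We prove neither the semisimplicity of $\ph$ nor the finiteness of a Tate--Shafarevich
group. (A proof of Tate's conjecture is announced in the preprint \cite{Sun}. We do not use it, and semisimplicity alone would
give only the inequality $\geq$ in part {\bf 1}.) The function $L_d(M;\pi,1)$ is normalized without Gauss sums, so for an ordinary
elliptic curve it is not the bounded $p$-adic $L$-function of \cite{Tan26}, about which we make no claim. Finally, the proof
gives no bound for $d_0$.

\section{General descent for Dwork operators}\label{SecGeneral}

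In this section $K=\F_q(T)$ and $U\subseteq\Gm$. Let $Z$ be the set of Teichm\"uller lifts of the geometric points of
$\Gm\smallsetminus U$, and put $\Sigma=Z\cup\{0,\infty\}$. We enlarge $E$ so that it contains $Z$. For $\rho\in p^{\Q}$ with
$\rho<1$, let $\cA_\rho$ be the ring of analytic functions over $E$ on
\[ \{\,x:\ \rho\leq|x|\leq\rho^{-1},\ \ |x-z|\geq\rho\text{ for all }z\in Z\,\} . \]
We always take $\rho$ close to $1$. The ring $\cA=\bigcup_\rho\cA_\rho$ is a principal ideal domain. It contains the ring $\cO$ of
power series in $x$ with radius of convergence greater than $1$. Let $\sigma$ be the $E$-linear endomorphism $x\mapsto x^q$ of
$\cA$, and let $\partial=x\,d/dx$. An overconvergent $F$-isocrystal on $U$ is the same thing as a finite free $\cA$-module $M$
with a connection $\partial$ and a $\sigma$-linear map $\ph$ inducing $\sigma^*M\simeq M$, such that
\begin{equation}\label{Comm} \partial\ph=q\,\ph\,\partial . \end{equation}

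For $z\in\Sigma$ let $\cR_z$ be the Robba ring at $z$, and let $\cR_z^+\subset\cR_z$ be the ring of analytic functions on the
open residue disc. The ring $\cA$ embeds in each $\cR_z$, and diagonally in $\cR=\bigoplus_{z\in\Sigma}\cR_z$. The map $\sigma$
extends to $\cR$ and sends $\cR_{z^q}$ to $\cR_z$. Put
\[ V:=(M\otimes_{\cA}\cR)/M ,\qquad H_z:=(M\otimes_{\cA}\cR_z)^{\partial=0} . \]
Let $N$ be the dual of $M$, and let $N_\rho$ be the $\cA_\rho$-span of a fixed basis of $N$. We recall two facts from
\cite[\S\S7--9]{Cr}. First, $H^1_c(U,M)=V^{\partial=0}$, and there is a Frobenius equivariant exact sequence of finite
dimensional spaces
\begin{equation}\label{Crew} \bigoplus_{z\in\Sigma}H_z\longrightarrow H^1_c(U,M)\longrightarrow H^1(U,M) . \end{equation}
Second, write $(\ ,\ )$ for the evaluation pairing between $M$ and $N$. Then
\[ \langle\xi,n\rangle:=\sum_{z\in\Sigma}\Res_z\,(\xi_z,n)\,\frac{dx}{x} \]
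identifies $V$ with the space of linear forms on $N$ which are continuous on every $N_\rho$.

We need the following theorem on weights.

\begin{thm}\label{Weil}
If $M$ is pure of weight $w$, the eigenvalues of Frobenius have weight at most $w+1$ on $H^1_c(U,M)$, and at least $w+1$ on
$H^1(U,M)$.
\end{thm}

\begin{proof} See Kedlaya \cite{Ke} and Abe--Caro \cite{AC}. \end{proof}

For the rest of the section we work under the following hypothesis.

\begin{ass}\label{Ass}
$M$ is pure of weight $-1$, and the eigenvalues of $\ph$ on $H_0$ and on $H_\infty$ have weight $-1$.
\end{ass}

A \emph{splitting function} is a series $G\in E[[\pi_1,\dots,\pi_d,x]]$ with $G(0,x)=1$ which converges for
$|\pi_\nu|\leq\varepsilon$ and $|x|\leq\rho^{-1}$, for some $\varepsilon>0$ and some $\rho<1$. We fix one and put
$f_\nu:=(\partial G/\partial\pi_\nu)(0,x)\in\cO$. For a closed point $v\in U$ and a geometric point $y$ above it, put
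\[ \chi(v):=\prod_{0\leq i<\deg v}G(\pi,[y]^{q^i}) . \]
Let $L(\pi,t)$ be the product \eqref{Euler} formed with $\chi$ in place of $\chi_\pi$.

The map $\sigma$ is finite \'etale of degree $q$. The Dwork operator $\psi$ on $N$ is defined by
$\psi(\alpha\,\ph(n))=q^{-1}\Tr_\sigma(\alpha)\,n$, for $\alpha\in\cA$ and $n\in N$. The trace of differential forms preserves
residues, so $\langle\ph\xi,n\rangle=\langle\xi,\psi n\rangle$. Hence $G\ph$ on $V$ is the transpose of $\psi G$ on $N$. Since
$\psi(N_\rho)\subseteq N_{\rho^q}$, the operator $\psi G$ is completely continuous on $N_\rho$. Its Fredholm determinant
\[ C(\pi,t):=\det(1-t\,\psi G\mid N_\rho) \]
is analytic for $|\pi_\nu|\leq\varepsilon$ and all $t$. The trace formula of Dwork, Reich \cite{Re} and Monsky \cite{Mo},
applied at each value of $\pi$, reads
\[ (q^m-1)\Tr\bigl((\psi G)^m\bigr)=\sum_{y\in U(\F_{q^m})}\Tr(\ph^m\mid M_{[y]})\prod_{0\leq i<m}G(\pi,[y]^{q^i}) . \]
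So $C$ does not depend on $\rho$, and the meromorphic continuation of $L$ is given by
\begin{equation}\label{Trace} L(\pi,t)=C(\pi,t)/C(\pi,qt) . \end{equation}

Let $R=E[[\pi,u]]$, with $t=1+u$. The \emph{characteristic ideal} of a finitely generated torsion $R$-module $\cX$ is
$\Ch(\cX)=\prod\mathfrak p^{\operatorname{length}\cX_{\mathfrak p}}$, the product being over the primes of height one. It is
multiplicative in short exact sequences. For the cokernel of a square matrix with nonzero determinant, it is generated by that
determinant. We say that an endomorphism of a vector space has \emph{index zero} if its kernel and cokernel have the same
finite dimension. The next lemma is the usual reduction to a Schur complement.

\begin{lem}\label{Elim}
Let $Y$ be an $E$-vector space, and let $D\in\operatorname{End}_E(Y)[[\pi,u]]$ act on $Y[[\pi,u]]$. Suppose that its constant
term $D_0$ has index zero. Then there is an $R$-linear map
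\[ B:(\Ker D_0)\otimes_ER\longrightarrow(\Coker D_0)\otimes_ER \]
with $\Ker B\simeq\Ker D$ and $\Coker B\simeq\Coker D$. The constant term of $B$ is zero, and its linear part is induced by
that of $D$. In particular, if $\Coker D$ is torsion, then $D$ is injective and $\Ch(\Coker D)=(\det B)$.
\end{lem}

\begin{proof}
Write the source as $\Ker D_0\oplus Y'$ and the target as $Y''\oplus D_0Y$, and let $D_{ij}$ be the blocks of $D$. The constant
term of $D_{22}$ is bijective, so $D_{22}$ is invertible. Row and column operations turn $D$ into the direct sum of $D_{22}$ and
\begin{equation}\label{Schur} B=D_{11}-D_{12}D_{22}^{-1}D_{21} . \end{equation}
The blocks $D_{11}$, $D_{12}$ and $D_{21}$ have no constant term, which gives the assertions on $B$. If $\Coker B$ is torsion,
then $\det B\neq0$, so $B$ is injective.
\end{proof}

Let $\lambda\in\{1,q,q^2,\dots\}$. If $Y$ is a subquotient of $V$ stable under $\ph$ and $\cO$, we put
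\[ \cX_\lambda(Y):=\Coker\bigl(1-\lambda tG\ph\mid Y[[\pi,u]]\bigr) . \]

\begin{lem}\label{LemV}
The map $1-\lambda\ph$ has index zero on $V$, and it is bijective if $\lambda$ is a large power of $q$. Every linear form on its
cokernel is of the form $\langle\ \cdot\ ,n\rangle$ with $n\in N$. The module $\cX_\lambda(V)$ is torsion and
\[ \Ch(\cX_\lambda(V))=(C(\pi,\lambda t)) . \]
\end{lem}

\begin{proof}
By Riesz theory \cite{Se}, there is a $\psi$-stable topological decomposition $N_\rho=N^1\oplus N'_\rho$, with $1-\lambda\psi$
nilpotent on $N^1$ and invertible on $N'_\rho$. The dimension of $N^1$ is the order of $C(0,t)$ at $t=\lambda$. Hence $N^1$ is
independent of $\rho$, and it is zero for $\lambda$ near $0$. The spaces $N'_\rho=(1-\lambda\psi)^{\dim N^1}N_\rho$ increase
with $\rho$. Taking duals, we get $V=V^1\oplus V'$, where $V^1$ is dual to $N^1$, the space $V'$ is the annihilator of $N^1$,
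and $1-\lambda\ph$ is bijective on $V'$. This proves the first two sentences.

Write $D=1-\lambda t\psi G$ in blocks with respect to $N^1\oplus N'_\rho$. The block $D_{22}$ is invertible, so \eqref{Schur}
defines an endomorphism $B$ of $N^1\otimes R$. Modulo each power of the maximal ideal of $R$, the row and column operations are
unipotent and differ from the identity by continuous operators of finite rank. Fredholm determinants are multiplicative, so
\[ C(\pi,\lambda t)=\det(D_{22})\cdot\det B , \]
and $\det(D_{22})$ is a unit of $R$. The same elimination on $V^1\oplus V'$ presents $\cX_\lambda(V)$ by the transpose of $B$.
Finally $C(\pi,\lambda t)\neq0$ in $R$, because $C(0,t)$ is entire and $C(0,0)=1$.
\end{proof}

The denominator in \eqref{Trace} can vanish at $(0,1)$. This happens, for example, for an elliptic curve with a place of split
multiplicative reduction. We now isolate the responsible part of $V$. Put
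\[ H:=\bigoplus_{z\in Z}H_z ,\qquad W:=\bigoplus_{z\in Z}\cR_z^+\otimes_EH_z . \]
Horizontal sections which are independent over $E$ remain independent over $\cR_z$, so $W\subseteq M\otimes\cR$. Elements of
$W$ have zero component at $\infty$, so $W\cap M=0$. We can therefore regard $W$ as a subspace of $V$. It is stable under $\ph$,
$\partial$ and $\cO$. Since $x$ is a unit of $\cR_z^+$ for $z\in Z$, the map $\partial$ is surjective on $W$, with kernel $H$.

\begin{lem}\label{LemW}
The map $1-\ph$ is bijective on $H$. The map $1-\lambda\ph$ has index zero on $W$, and it is bijective if $\lambda$ is a large
power of $q$. The modules $\cX_\lambda(W)$ are torsion and
\[ \Ch(\cX_1(W))=\Ch(\cX_q(W)) . \]
\end{lem}

\begin{proof}
Suppose that $(e_z)\in H$ is nonzero and fixed by $\ph$. Applying the inclusion $H\subseteq H^1_c(U,M)$ to $M\otimes M$, we see
that $(e_z\otimes e_z)$ is a nonzero fixed vector in $H^1_c(U,M\otimes M)$. That space has weights at most $-1$ by Theorem
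\ref{Weil}, a contradiction. Let
\[ P(\pi,t):=\det(1-tG\ph\mid H) , \]
where $G$ acts on $H_z$ as the scalar $G(\pi,z)$. We have just shown that $P(\pi,t)$ is a unit of $R$.

Put $y_z=x/z-1$ and $W^i=\bigoplus_z y_z^i\cR_z^+\otimes H_z$. We have $\sigma(y_{z^q})=(1+y_z)^q-1$. Hence $W^i$ is stable under
$\ph$ and $\cO$, and $G\ph$ acts on $W^i/W^{i+1}\simeq H$ as $q^iG\ph$.

On any closed disc of radius less than $1$, the supremum norm of $(1+y)^{q^n}-1$ is $O(|q|^n)$. The norm of $\ph^n$ on $H$ is
at most $\kappa^n$, for some $\kappa>0$. So for $w\in W^b$ the norm of $\ph^nw$ on such discs is $O(|q|^{nb}\kappa^n)$. Choose
$b$ such that $|q|^b\kappa<1$ and $P(0,q^i)\neq0$ for all $i\geq b$. Then $\sum_n(\lambda\ph)^n$ converges pointwise on the
Fr\'echet space $W^b$ and inverts $1-\lambda\ph$ there.

We may therefore replace $W$ by the finite dimensional space $W/W^b$. On it, $1-\lambda tG\ph$ has the nonzero determinant
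$\prod_{0\leq i<b}P(\pi,\lambda q^it)$. This is a unit when $\lambda=q^j$ with $j\geq b$. The quotient of the determinants for
$\lambda=1$ and $\lambda=q$ is the unit $P(\pi,t)/P(\pi,q^bt)$.
\end{proof}

From now on $Y:=V/W$. By Lemmas \ref{LemV} and \ref{LemW}, the map $1-\lambda\ph$ has index zero on $Y$, and it is bijective if
$\lambda$ is a large power of $q$. The next lemma is our control theorem.

\begin{lem}\label{Control}
The map $1-q\ph$ is bijective on $Y$. For every $k\geq1$, the kernel of $(1-\ph)^k$ on $Y$ is killed by $\partial$, and the
natural map
\[ \Ker\bigl((1-\ph)^k\mid H^1_c(U,M)\bigr)\longrightarrow\Ker\bigl((1-\ph)^k\mid Y\bigr) \]
is an isomorphism.
\end{lem}

\begin{proof}
Since $\partial$ is surjective on $W$, the snake lemma gives an exact sequence
\begin{equation}\label{Horiz} 0\longrightarrow H\longrightarrow H^1_c(U,M)\longrightarrow Y^{\partial=0}\longrightarrow0 . \end{equation}
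By \eqref{Crew}, the space $Y^{\partial=0}$ is an extension of the image of $H^1_c(U,M)$ in $H^1(U,M)$ by a quotient of
$H_0\oplus H_\infty$. By Theorem \ref{Weil} and Assumption \ref{Ass}, its only possible weights are $0$ and $-1$.

Suppose that $\xi\in Y$ is nonzero and $q\ph\xi=\xi$. By \eqref{Comm}, $\partial^j\xi$ is killed by $1-q^{j+1}\ph$, so it is zero
for large $j$. Take the largest $j\geq0$ with $\partial^j\xi\neq0$. Then $\partial^j\xi$ is an eigenvector of $\ph$ in
$Y^{\partial=0}$ of weight $-2j-2$, which is impossible. Thus $1-q\ph$ is injective on $Y$. It has index zero, so it is
bijective.

If $(1-\ph)^k\xi=0$, then $(1-q\ph)^k\partial\xi=0$ by \eqref{Comm}, and therefore $\partial\xi=0$. The last assertion now follows
from \eqref{Horiz}, because $1-\ph$ is bijective on $H$.
\end{proof}

Let $S$ and $S'$ be the kernel and the cokernel of $1-\ph$ on $Y$. Then $S\simeq\Sel(M)$ and $\dim S'=\dim S$. For $f\in\cO$ we
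define the \emph{height in the direction $f$} by
\[ h(f):S\longrightarrow S',\qquad \xi\longmapsto f\xi \bmod (1-\ph)Y . \]
It is $E$-linear in $f$. For $\xi\in S$ we have $\sigma(f)\xi=\ph(f\xi)$, so
\begin{equation}\label{Inv} h(\sigma(f))=h(f) . \end{equation}

\begin{prop}\label{Det}
The function $L(\pi,t)$ is holomorphic at $(0,1)$, and in $R$ we have
\[ (L(\pi,1+u))=\Ch(\cX_1(Y))=(\det B) . \]
Here $B:S\otimes R\to S'\otimes R$ has cokernel $\cX_1(Y)$ and satisfies
\begin{equation}\label{Linear} B\equiv u\,h(1)+\sum_{\nu=1}^d\pi_\nu\,h(f_\nu)\pmod{(\pi,u)^2} . \end{equation}
The elementary divisors of $B(0,u)$ over $E[[u]]$ are $u^{e_1},\dots,u^{e_r}$, where $e_1,\dots,e_r$ are the sizes of the Jordan
blocks of $\ph$ on $H^1_c(U,M)$ for the eigenvalue $1$.
\end{prop}

\begin{proof}
The module $\cX_\lambda(Y)$ is a quotient of $\cX_\lambda(V)$, so it is torsion. By Lemma \ref{Elim}, $1-\lambda tG\ph$ is then
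injective on $Y[[\pi,u]]$. The snake lemma gives
\[ 0\longrightarrow\cX_\lambda(W)\longrightarrow\cX_\lambda(V)\longrightarrow\cX_\lambda(Y)\longrightarrow0 . \]
By Lemma \ref{Control}, $\cX_q(Y)=0$. Lemmas \ref{LemV} and \ref{LemW} now yield
\[ (C(\pi,t))=\Ch(\cX_1(W))\cdot\Ch(\cX_1(Y))=(C(\pi,qt))\cdot\Ch(\cX_1(Y)) . \]
By \eqref{Trace}, $L$ belongs to $R$ and generates $\Ch(\cX_1(Y))$. The ring $R$ is faithfully flat over the ring of convergent
power series, so $L$ is holomorphic at $(0,1)$. Lemma \ref{Elim}, applied to $(1+u)G\ph-1$, gives $B$ and \eqref{Linear}.

Since $1-\ph$ has index zero on $Y$ and the kernels of its powers stabilize, the images of its powers stabilize too. So
$Y=Y^1\oplus Y'$, with $1-\ph$ nilpotent on $Y^1$ and bijective on $Y'$. The cokernel of $B(0,u)$ is that of $(1+u)\ph-1$ on
$Y[[u]]$. This is $Y^1$, with $u$ acting as $\ph^{-1}-1$. By Lemma \ref{Control}, $Y^1$ is the generalized eigenspace of $\ph$ on
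$H^1_c(U,M)$ for the eigenvalue $1$.
\end{proof}

Thus $L(\pi,1)$ always vanishes to order at least $\dim\Sel(M)$. Equality holds exactly when the polynomial
$\det\bigl(\sum_\nu\pi_\nu h(f_\nu)\bigr)$ is nonzero.

\section{Descent for the Carlitz cyclotomic extension}\label{SecCarlitz}

We keep the setting of Section \ref{SecGeneral} for the next two statements. Near $\infty$, a Selmer class is given by a
primitive of a global differential form with values in $M$. A linear relation among the heights will produce a relation over
$\cA$ among these primitives. We exclude this by an argument familiar from differential Galois theory, where it proves the
Ostrowski--Kolchin theorem on the independence of integrals.

\begin{thm}\label{Surj}
Let $M$ be absolutely irreducible and satisfy Assumption \ref{Ass}. Then the map
\[ h:xE[x]\longrightarrow\Hom_E(S,S') \]
is surjective.
\end{thm}

\begin{proof}
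Let $\xi_1,\dots,\xi_r\in M\otimes\cR$ lift a basis of $S$. By Lemma \ref{Control},
\begin{equation}\label{Rel} \ph\xi_j-\xi_j\in M+W\qquad\text{and}\qquad\partial\xi_j\in M+W . \end{equation}
Suppose that a nonzero linear form on $\Hom_E(S,S')$ kills the image of $h$. The space $S'$ is a quotient of the cokernel of
$1-\ph$ on $V$. So, by Lemma \ref{LemV}, there is a nonzero $(n_1,\dots,n_r)\in N^r$ such that
$\sum_j\langle x^i\xi_j,n_j\rangle=0$ for all $i\geq1$. In terms of $g:=\sum_j(\xi_j,n_j)\in\cR$, this says
\begin{equation}\label{Moments} \sum_{z\in\Sigma}\Res_z\,x^{i-1}g_z\,dx=0\qquad(i\geq1) . \end{equation}

\noindent{\bf The component $g_\infty$ lies in $\cA$.}
Let $\alpha\in\cA$ be the sum of the polar parts of the $g_z$, for $z\neq\infty$. Then $g_z-\alpha\in\cR_z^+$ for all
$z\neq\infty$. By the residue theorem, \eqref{Moments} still holds with $g-\alpha$ in place of $g$, and now only the term at
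$\infty$ can contribute. Hence the Laurent series $g_\infty-\alpha$ contains no negative power of $x$. So it lies in $\cO$, and
$g_\infty\in\cA$.

\noindent{\bf The module of relations.}
It follows that the $\cA$-module
\[ \cN:=\Bigl\{(n'_1,\dots,n'_r)\in N^r:\ \sum_j(\xi_{j,\infty},n'_j)\in\cA\Bigr\} \]
is nonzero. Elements of $W$ have zero component at $\infty$. So \eqref{Rel} shows that $\ph\xi_{j,\infty}-\xi_{j,\infty}$ and
$\partial\xi_{j,\infty}$ lie in $M$. Hence, for every $n\in N$, we have the following congruences modulo $\cA$ in $\cR_\infty$:
\[ (\xi_{j,\infty},\partial n)\equiv\partial(\xi_{j,\infty},n) ,\qquad(\xi_{j,\infty},\ph n)\equiv\sigma(\xi_{j,\infty},n) . \]
Therefore $\cN$ is stable under $\partial$ and $\ph$. The injective map $\sigma^*\cN\to\cN$ is bijective: its cokernel is a
finitely generated torsion $\cA$-module with a connection, hence zero. Thus $\cN$ is a nonzero sub-$F$-isocrystal of $N^r$.

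Since $N$ is absolutely irreducible, Schur's lemma provides a nonzero $(c_1,\dots,c_r)\in E^r$ such that
$(c_1n,\dots,c_rn)\in\cN$ for all $n\in N$. Put $\xi=\sum_jc_j\xi_j$. Then $(\xi_\infty,n)\in\cA$ for all $n\in N$, which means
that $\xi_\infty\in M$.

\noindent{\bf The class of $\xi$ in $Y$.}
Subtracting an element of $M$ from $\xi$, we may assume that $\xi_\infty=0$. An element of $M+W$ with zero component at $\infty$
lies in $W$. So \eqref{Rel} gives $\ph\xi-\xi\in W$ and $\partial\xi\in W$.

Elements of $W$ also have zero component at $0$. Hence the component of $\xi$ at $0$ lies in $H_0$ and is fixed by $\ph$, so it
vanishes by Assumption \ref{Ass}. Choose $w\in W$ with $\partial w=\partial\xi$. Then $\xi-w$ is horizontal and supported on $Z$,
so it lies in $H$. Thus $\xi\in W$, and its class in $Y$ is zero. This contradicts the linear independence of the classes of
$\xi_1,\dots,\xi_r$.
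\end{proof}

For $m_\nu=bT^i$ write $\widehat m_\nu=[b]x^i$. As in \cite{LW}, we use the splitting function
\[ G_d(\pi,x):=\prod_{\nu=1}^d\ \prod_{l=0}^{a-1}\AH\bigl(\pi_\nu\,\widehat m_\nu^{\,p^l}\bigr) ,\qquad\text{for which}\qquad
f_\nu=\sum_{l=0}^{a-1}\widehat m_\nu^{\,p^l} . \]

\begin{lem}\label{Span}
The $L$-function attached to $G_d$ is $L_d(M;\pi,t)$, and it is meromorphic for $|\pi_\nu|<1$ and all $t$. If $M$ is as in
Theorem \ref{Surj} and $d$ is large, then $h(f_1),\dots,h(f_d)$ span $\Hom_E(S,S')$.
\end{lem}

\begin{proof}
The series $\AH(X)=\exp\bigl(\sum_jX^{p^j}/p^j\bigr)$ has coefficients in $\Z_p$. So for every $\varepsilon<1$ there is a
$\rho<1$ such that $G_d$ converges for $|\pi_\nu|\leq\varepsilon$ and $|x|\leq\rho^{-1}$. For a Teichm\"uller element
$\omega\in W(\F_{p^n})$, the definition of $\AH$ gives
\[ \prod_{0\leq l<n}\AH(X\omega^{p^l})=\AH(X)^{\Tr\omega} . \]
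Hence $\chi(v)=\chi_\pi(v)$, and \eqref{Trace} gives the first assertion.

As $b$ runs through our basis of $\F_q$ and $0\leq l<a$, the matrix $([b]^{p^l})$ is invertible modulo $p$. So the $E$-span of
all the $f_\nu$ contains $x^{ip^l}$ whenever $p\nmid i$ and $0\leq l<a$. Every positive integer is of the form $ip^lq^j$ with
such $i$ and $l$. By \eqref{Inv}, the $h(f_\nu)$ therefore span $h(xE[x])$, which is $\Hom_E(S,S')$ by Theorem \ref{Surj}. This
space has finite dimension, so finitely many of them suffice.
\end{proof}

We now return to an arbitrary function field $K$.

\begin{proof}[Proof of Theorem \ref{Main}]
{\bf Reduction to $\F_q(T)$.}
Removing a point $v$ from $U$ multiplies $L_d$ by an analytic function, which is nonzero at $(0,1)$ by purity. By excision, it
replaces $H^1_c(U,M)$ by an extension of it by a space of weight $-1$. So the statement is unaffected, and we may assume that
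$T$ is a finite \'etale map from $U$ onto an open subset of $\Gm$.

The isocrystal $T_*M$ is pure of weight $-1$. It has the same $H^1_c$ as $M$. It also has the same Stickelberger series, because
the characters $\chi_\pi$ come from $\F_q(T)$. It is semisimple: its pullback to a Galois closure is a sum of pullbacks of $M$,
and semisimplicity is preserved and detected by finite \'etale pullback. Since $M$ has good reduction at the places $v$ above
$0$ and $\infty$, it has a basis of horizontal sections on their residue discs. Hence the spaces $H_0$ and $H_\infty$ of $T_*M$
are sums of Frobenius modules induced from the fibres $M_v$.

These fibres are pure of weight $-1$. Indeed, for each $n$ the module induced from $M_v^{\otimes n}$ embeds in
$H^1_c(U,M^{\otimes n})$ by excision, so it has weights at most $1-n$ by Theorem \ref{Weil} applied to $T_*(M^{\otimes n})$.
Letting $n$ grow bounds the weights by $-1$ from above. The same argument for the dual of $M$ bounds them from below.

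So $T_*M$ satisfies Assumption \ref{Ass}, and Proposition \ref{Det} gives the holomorphy. After enlarging $E$, we can write
$T_*M$ as a direct sum of absolutely irreducible isocrystals, each satisfying Assumption \ref{Ass}. Both sides of {\bf 1} and of
{\bf 2} are additive in direct sums. We may therefore assume that $M$ is as in Theorem \ref{Surj}.

\noindent{\bf The orders of vanishing.}
Take $d$ large as in Lemma \ref{Span}, and put $r=\dim\Sel(M)$. By Proposition \ref{Det}, we may replace $L_d$ by $\det B$.
After multiplying $B$ on both sides by invertible matrices over $E[[u]]$, we have
\[ B=\operatorname{diag}(u^{e_1},\dots,u^{e_r})+Q(\pi)+B_2 ,\qquad Q(\pi)=\sum_\nu\pi_\nu Q_\nu . \]
Here the $Q_\nu$ span the space of all $r\times r$ matrices over $E$, and the entries of $B_2$ lie in the product of ideals
$(\pi)\cdot(\pi,u)$. In particular, every principal minor of $Q(\pi)$ is a nonzero polynomial.

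Setting $u=0$, we find that the form of lowest degree in $\det B(\pi,0)$ is $\det Q(\pi)$, of degree $r$. This proves {\bf 1}.

Now fix $k\geq1$ and use the grading which defines $\ord_k$. Let $J=\{j:e_j\geq k\}$. The entries of $Q(\pi)$ are homogeneous of
degree $k$, and those of $B_2$ have order at least $k+1$. So the $j$-th row of $B$ has order at least $\min(e_j,k)$. For
$j\notin J$, its only term of that degree is $u^{e_j}$, on the diagonal. Hence $\ord_k\det B\geq\sum_j\min(e_j,k)$, and the
homogeneous part of $\det B$ of this degree is
\[ \prod_{j\notin J}u^{e_j}\cdot\det\bigl(Q(\pi)_{J\times J}+u^k\Delta\bigr) , \]
where $\Delta$ is a diagonal matrix with entries $0$ and $1$. The last determinant is nonzero, since at $u=0$ it is a principal
minor of $Q(\pi)$. Therefore
\[ \ord_k\det B=\sum_j\min(e_j,k)=\dim\Ker\bigl((1-\ph)^k\mid H^1_c(U,M)\bigr) , \]
which proves {\bf 2}.
\end{proof}

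For $M$ as in Theorem \ref{Main}, we write $h$ for the height of $T_*M$, with $U$ shrunk as in the proof. It is the direct sum of
the heights of the irreducible summands. The proof shows that the \emph{regulator}
$\det\bigl(\sum_{\nu\leq d}\pi_\nu h(f_\nu)\bigr)$ is nonzero for $d\geq d_0$.

\begin{cor}\label{Leading}
Let $M$ be as in Theorem \ref{Main}, let $d\geq d_0$ and put $r=\dim\Sel(M)$. Then
\[ \ord_{\pi=0}L_d(M;\pi,1)\leq\ord_{t=1}L_d(M;0,t) , \]
with equality if and only if $\ph$ is semisimple at the eigenvalue $1$. In that case $h(1)$ is invertible and
\[ L_d(M;\pi,1)\equiv L^*\cdot\det\Bigl(h(1)^{-1}\sum_{\nu=1}^d\pi_\nu h(f_\nu)\Bigr)\pmod{(\pi)^{r+1}} , \]
where $L^*=\lim_{t\to1}L_d(M;0,t)/(t-1)^r$ is the leading coefficient of the classical $L$-function.
\end{cor}

\begin{proof}
The two orders are $r$ and $\sum_je_j$. If all the $e_j$ equal $1$, the natural map $h(1):S\to S'$ is bijective. By
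\eqref{Linear}, the part of degree $r$ of $L_d$ is a nonzero constant times $\det\bigl(u\,h(1)+\sum_\nu\pi_\nu h(f_\nu)\bigr)$.
Setting $\pi=0$ determines the constant.
\end{proof}

We can also descend to one variable. Give $\Omega=\prod_{\nu\geq1}p^\nu\Z_p$ its Haar measure. For nonzero $c\in\Omega$, the
homomorphism $\gamma_c=\sum_\nu c_\nu\gamma_\nu$ cuts out a ramified $\Z_p$-extension of $K$. Let $L_c(M;s,t)$ be the product
\eqref{Euler} formed with the character $\exp(s\gamma_c)$, for $s$ near $0$.

\begin{cor}\label{OneVar}
Take any countable family of isocrystals as in Theorem \ref{Main}. For almost all $c\in\Omega$, every member $M$ of the family
satisfies
\[ \ord_{s=0}L_c(M;s,1)=\dim\Sel(M) . \]
\end{cor}

\begin{proof}
It suffices to treat a single $M$. The polynomial $f_\nu$ has integral coefficients and degree at most $2q\nu$. So
$f_c=\sum_\nu c_\nu f_\nu$ converges in $\cA_\rho$, for a $\rho<1$ independent of $c$, and it lies in $\cO$. The series
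$\exp(sf_c)$ is a splitting function with character $\exp(s\gamma_c)$. By Proposition \ref{Det}, $L_c$ is holomorphic at $(0,1)$,
and the stated equality holds if and only if $\det h(f_c)\neq0$.

The matrix entries of $h(f)$ have the form $\langle\xi,fn\rangle$, so they are continuous in $f$. Hence
$h(f_c)=\sum_\nu c_\nu h(f_\nu)$. Fix the $c_\nu$ with $\nu>d_0$. Then $\det h(f_c)$ is a polynomial in $c_1,\dots,c_{d_0}$ whose
part of top degree is the regulator. It is therefore nonzero, and its zero set has measure zero. Fubini's theorem ends the proof.
\end{proof}

\begin{rem}
Let $M$ be as in Theorem \ref{Surj}, with $r=\dim\Sel(M)\geq1$, and let $d$ be large. The $r^2$ entries of $B$ have independent
linear parts, so they belong to a system of formal coordinates at $(0,1)$. In these coordinates the divisor of $L_d$ is cut out by
the determinant of a generic $r\times r$ matrix. It is therefore reduced and normal at that point, and it is smooth there exactly
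when $r=1$.
\end{rem}

Finally, let $A/K$ be an abelian variety with good reduction on $U$. Let $M_A$ be its overconvergent Dieudonn\'e isocrystal
$D^\dagger(A)$, with the $q$-power Frobenius divided by $q$. Then $L_d(M_A;0,q^{1-s})$ is the Hasse--Weil $L$-function of $A$,
without its Euler factors outside $U$.

\begin{thm}\label{AV}{\bf [Order of vanishing for abelian varieties]}
Let $A/K$ have good reduction, of any Newton polygon, at the zeros and poles of $T$. For all large $d$,
\[ \ord_{\pi=0}L_d(M_A;\pi,1)=\corank_{\Z_p}\Sel_{p^\infty}(A/K)\geq\rank A(K) . \]
The order equals $\rank A(K)$ if and only if the Birch and Swinnerton-Dyer conjecture holds for $A$. For almost all $c\in\Omega$,
the same statements hold for $\ord_{s=0}L_c(M_A;s,1)$, for all such $A$ at once.
\end{thm}

\begin{proof}
The isocrystal $M_A$ is pure of weight $-1$ by Weil's theorem, and it is semisimple by \cite[Theorem 1.2]{Pal}. Let $F$ be the
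$p$-power Frobenius on $H^1_c(U,D^\dagger(A))$. By Kato and Trihan \cite[\S3]{KT} (see also \cite{TY}), the corank of
$\Sel_{p^\infty}(A/K)$ is the $\Q_p$-dimension of the kernel of $1-p^{-1}F$. Since $\ph=(p^{-1}F)^a$, Galois descent shows that
this dimension is $\dim_E\Sel(M_A)$. The displayed equality now follows from Theorem \ref{Main}.

The corank equals $\rank A(K)$ exactly when the $p$-primary part of the Tate--Shafarevich group is finite. By the main theorem of
\cite{KT}, this finiteness is equivalent to the Birch and Swinnerton-Dyer conjecture for $A$. The last assertion follows from
Corollary \ref{OneVar}, because there are only countably many abelian varieties over $K$.
\end{proof}

\end{document}
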